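\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator\tr{tr}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Pp}{\mathcal P}

\begin{document}

\title{Bell nonlocality of PPT states with two measurements per party}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let two parties perform measurements on a bipartite quantum state with positive
partial transpose (PPT). If each of them chooses between two binary
measurements, then no Bell inequality is violated, by a theorem of Werner and
Wolf. The known counterexamples to the Peres conjecture give one party at least
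three measurements. We show that two measurements per party suffice: an explicit
PPT state on $\mathbb C^5\otimes\mathbb C^6$ violates the
Collins--Gisin--Linden--Massar--Popescu inequality with three outcomes. This
leads to a complete classification. With two measurements per party, PPT states
can be nonlocal if and only if all four measurements have at least three
outcomes. We also prove that no PPT state violates the inequality $I_{3322}$.
Together with the example of V\'ertesi and Brunner, our results decide the
existence of nonlocal PPT states in every bipartite scenario which contains a
non-binary measurement.
\end{abstract}

\section{Introduction}

Let $\rho$ be a state on $\mathbb C^d\otimes\mathbb C^{d'}$, i.e.\ a positive
semidefinite (PSD) matrix of trace one. Suppose that the first party chooses a
measurement $x$ and obtains an outcome $a_x$, while the second party chooses a
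measurement $y$ and obtains an outcome $b_y$. The resulting probabilities are
called {\sl local} if they are marginals of one joint distribution of all the
$a_x$ and $b_y$. The linear inequalities satisfied by local probabilities are the
{\sl Bell inequalities}. A separable state violates none of them.

Separable states also have a PSD partial transpose. Peres \cite{Peres}
conjectured that this weaker property, the PPT condition, already implies
locality. Werner and Wolf \cite{WW} proved this for two binary measurements per
party, where the only nontrivial Bell inequality is that of Clauser, Horne,
Shimony and Holt (CHSH). Masanes \cite{Masanes} showed that a violation of this
inequality even implies distillability. Terhal, Doherty and Schwab \cite{TDS}
proved that the PPT states built from real unextendible product bases are local
for two measurements per party, with any number of outcomes. Moroder et al.\
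\cite{Moroder} gave semidefinite programs which bound the violation of a given
inequality by PPT states.

The conjecture was disproved by V\'ertesi and Brunner \cite{VB}. In their example
one party has three binary measurements, and the other has a binary and a ternary
one. Further examples were given in \cite{YuOh}, \cite{PV}. To our knowledge,
every published example needs at least three measurements on one side. It
remained open whether the conjecture holds with two measurements per party. The
best known inequality of this kind beyond CHSH is that of Collins, Gisin, Linden,
Massar and Popescu (CGLMP) \cite{CGLMP}. In the form given by Zohren and Gill
\cite{ZG} it reads
\begin{equation}\label{cglmp}
\Pr(b_0<a_0)+\Pr(a_1<b_0)+\Pr(b_1<a_1)+\Pr(a_0\le b_1)\ \ge\ 1,
\end{equation}
where the outcomes lie in $\{0,\dots,k-1\}$. It holds for local probabilities
because the chain $a_0\le b_0\le a_1\le b_1<a_0$ is impossible. For $k=2$ it is
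the CHSH inequality.

\medskip

Our main result is that PPT states violate (\ref{cglmp}) for every $k\ge3$.
Conversely, we show that PPT states are local for two measurements per party as
soon as one of the four measurements is binary. This settles the problem for two
measurements completely. We further show that PPT states are local for three
binary measurements per party.

Both locality results rest on the fact that positivity implies separability when
one tensor factor is the space of real symmetric $2\times2$ matrices
\cite{Hildebrand}. The violation is obtained from a partial matrix without PSD
completion. A sparse PSD matrix certifying this is lifted to a PPT state.

\medskip

Section 2 fixes the notation and collects the tools. Section 3 treats the
scenarios which reduce to two binary measurements. Section 4 deals with three
binary measurements per party. Section 5, which can be read independently of the
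two preceding sections, contains the violation of (\ref{cglmp}). The
classification is stated in Section 6.

\section{Definitions and preliminaries}

All spaces are finite-dimensional. We write $\rho^\Gamma$ for the partial
transpose of $\rho$ on the first factor, and call $\rho$ a {\sl PPT matrix} if
$\rho\succeq0$ and $\rho^\Gamma\succeq0$. This property does not depend on the
choice of local bases. For real symmetric matrices we put
$\langle U,R\rangle=\tr(UR)$. The indicator of a condition is denoted by
$[\,\cdot\,]$, and $t_+=\max(t,0)$. Finally,
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

\begin{definition}
A {\sl scenario} is a list $S=(k_0,\dots,k_{m-1}\,|\,l_0,\dots,l_{n-1})$ of
integers $\ge2$, with $m,n\ge2$. A {\sl behaviour} in $S$ is an array
\[
p(a,b|x,y)=\tr\rho\,(A^x_a\otimes B^y_b),\qquad 0\le a<k_x,\quad 0\le b<l_y,
\]
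where $\rho$ is a state and $A^x_a,B^y_b$ are PSD matrices with $\sum_aA^x_a=I$
and $\sum_bB^y_b=I$ for all $x,y$. We denote by $\Lo(S)$ the set of local
behaviours, and by $\Pp(S)$ the set of behaviours of PPT states of arbitrary
dimension.
\end{definition}

The set $\Lo(S)$ is a polytope. Every local behaviour is produced by a diagonal
state, so $\Lo(S)\subset\Pp(S)$. We ask for which $S$ equality holds.

Let $\mathcal V$ be the space of functions of
$(a_0,\dots,a_{m-1},b_0,\dots,b_{n-1})$ spanned by the products $[a_x=a][b_y=b]$.
The functions $1$, $[a_x=a]$, $[b_y=b]$ and $[a_x=a][b_y=b]$ with $a,b\ge1$ form
a basis of $\mathcal V$. Since the marginals of one party do not depend on the
measurement of the other, a behaviour $p$ defines a linear functional $E_p$ on
$\mathcal V$ with $E_p([a_x=a][b_y=b])=p(a,b|x,y)$. By separation, $p$ is local
if and only if $E_pf\ge0$ for every nonnegative $f\in\mathcal V$.

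It will be convenient to work with unnormalized measurements.

\begin{lemma}\label{normalize}
Let $\rho\ne0$ be a PPT matrix. Let $A^x_a,B^y_b$ be PSD matrices such that the
sums $T_A=\sum_aA^x_a$ and $T_B=\sum_bB^y_b$ are positive definite and
independent of $x$ and $y$. Then the array
\[
p(a,b|x,y)=\frac{\tr\rho\,(A^x_a\otimes B^y_b)}{\tr\rho\,(T_A\otimes T_B)}
\]
is the behaviour of a PPT state on the same space.
\end{lemma}

\begin{proof}
Use the measurements $T_A^{-1/2}A^x_aT_A^{-1/2}$ and $T_B^{-1/2}B^y_bT_B^{-1/2}$.
As the state take the normalization of
$(T_A^{1/2}\otimes T_B^{1/2})\rho(T_A^{1/2}\otimes T_B^{1/2})$. Its partial
transpose is congruent to a positive multiple of $\rho^\Gamma$.
\end{proof}

A binary measurement is a convex combination of projective ones, and a behaviour
depends affinely on each measurement. In proving locality we may therefore assume
that binary measurements are projective. We then describe them by the hermitian
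involutions $A_x=A^x_0-A^x_1$ and $B_y=B^y_0-B^y_1$.

By Jordan's lemma, two hermitian involutions $A_0,A_1$ are simultaneously
block-diagonal with blocks of size at most 2. We complete each block of size 1 to
a block of size 2 by adding a dimension. The state is extended by zero and the
other measurements are extended arbitrarily, which changes neither the behaviour
nor the PPT property. In a suitable basis we then have
\begin{equation}\label{jordan}
A_0=\bigoplus_k(c_kZ+d_kX),\qquad A_1=\bigoplus_k(c_kZ-d_kX),
\end{equation}
with $c_k,d_k\ge0$ and $c_k^2+d_k^2=1$. These blocks are real symmetric, so the
following result applies to them. It is stated in \cite[Section 3]{Hildebrand};
see also \cite{KCKL}.

\begin{theorem}\label{hankel}
Let $H_{00},H_{01},H_{11}$ be hermitian matrices such that
$H=\left(\begin{smallmatrix}H_{00}&H_{01}\\H_{01}&H_{11}\end{smallmatrix}\right)$
is PSD. Then $H$ is a finite sum $\sum_j\xi_j\xi_j^T\otimes\omega_j$ with
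$\xi_j\in\mathbb R^2$ and $\omega_j\succeq0$.
\end{theorem}

\begin{corollary}\label{block}
Let $\rho$ be a PPT matrix on $(\bigoplus_k\mathbb C^2)\otimes\mathbb C^{d'}$.
Then there are finitely many $\xi_{kj}\in\mathbb R^2$ and $\omega_{kj}\succeq0$
such that
\[
\tr\rho\,\Big(\big(\textstyle\bigoplus_kY_k\big)\otimes B\Big)
=\displaystyle\sum_{k,j}(\xi_{kj}^TY_k\xi_{kj})\,\tr(\omega_{kj}B)
\]
for all real symmetric $2\times2$ matrices $Y_k$ and all hermitian $B$.
\end{corollary}

\begin{proof}
Let $\rho_k$ be the principal submatrix of $\rho$ belonging to the $k$-th summand.
It is a PPT matrix, so Theorem \ref{hankel} applies to
$\frac12(\rho_k+\rho_k^\Gamma)$. Since $Y_k=Y_k^T$, this matrix and $\rho_k$ have
the same trace against $Y_k\otimes B$.
\end{proof}

\section{Relations between scenarios and simple cases}

Whether $\Pp(S)=\Lo(S)$ does not depend on the order of the parties or of their
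measurements. It is also monotone in the following sense.

\begin{prop}\label{monotone}
Let $S'$ arise from $S$ by adding measurements or outcomes. If
$\Pp(S)\ne\Lo(S)$, then $\Pp(S')\ne\Lo(S')$.
\end{prop}

\begin{proof}
Extend a behaviour $p\in\Pp(S)$ by assigning the zero matrix to new outcomes and
choosing new measurements arbitrarily. A joint distribution for the extension
gives probability zero to the new outcomes of the old measurements. Its marginal
on the old measurements is thus a joint distribution for $p$.
\end{proof}

The next statement also follows from \cite{WW} and the description of the local
polytope in \cite{Pironio}.

\begin{theorem}\label{twobinary}
$\Pp(S)=\Lo(S)$ for every scenario $S=(2,2\,|\,l_0,\dots,l_{n-1})$.
\end{theorem}

\begin{proof}
Assume (\ref{jordan}). Then $A^x_a=\bigoplus_kA^x_{a,k}$ with real symmetric
projections $A^x_{a,k}$. By Corollary \ref{block},
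\[
p(a,b|x,y)=\sum_{k,j}(\xi_{kj}^TA^x_{a,k}\xi_{kj})\,\tr(\omega_{kj}B^y_b).
\]
Each summand is a nonnegative multiple of the behaviour of a product state. Hence
$p$ is local.
\end{proof}

If both parties have two measurements, then a single binary measurement is
enough. We show this by reducing all Bell inequalities to CHSH inequalities.
Scenarios admitting such a reduction were studied in \cite{CG}, \cite{Pironio}.

\begin{theorem}\label{onebinary}
$\Pp(S)=\Lo(S)$ for every scenario $S=(k_0,k_1\,|\,l_0,2)$.
\end{theorem}

\begin{proof}
Let $p\in\Pp(S)$ and let $f\in\mathcal V$ be nonnegative. As $b_1\in\{0,1\}$, we
can write
\[
f=u(a_1,b_0)+s(a_1)b_1-v(a_0,b_0)-r(a_0)b_1 .
\]
Define $h(b_0)$ and $t(b_0)$ by $h+tb_1=\min_{a_1}(u+sb_1)$. Then
$v+rb_1\le h+tb_1\le u+sb_1$ for all values of the variables. Inserting $b_1=0$
and $b_1=1$ gives
\[
u-h-(t-s)_+\ge0,\qquad h-v-(r-t)_+\ge0 .
\]
The first of these functions depends only on $(a_1,b_0)$ and the second only on
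$(a_0,b_0)$, so $E_p$ is nonnegative on both. Subtracting them from $f$ leaves
\[
g=(t-s)_++(r-t)_++(s-r)b_1=\int_{\mathbb R}g_\theta\,d\theta,
\]
where
\[
g_\theta=t_\theta(1-s_\theta)+r_\theta(1-t_\theta)+(s_\theta-r_\theta)b_1
\]
and $r_\theta=[r>\theta]$, $s_\theta=[s>\theta]$, $t_\theta=[t>\theta]$. The
integrand is piecewise constant in $\theta$ and vanishes for large $|\theta|$. It
is nonnegative for $b_1=0$. For $b_1=1$ it equals
$t_\theta(1-r_\theta)+s_\theta(1-t_\theta)\ge0$.

Now $g_\theta$ depends on $a_0,a_1$ only through the binary variables
$r_\theta,s_\theta$. Merging the outcomes of the first party accordingly turns
$p$ into a behaviour in $\Pp(2,2\,|\,l_0,2)$. Theorem \ref{twobinary} gives
$E_pg_\theta\ge0$, and hence $E_pf\ge0$.
\end{proof}

\section{$\Pp(2,2,2\,|\,2,2,2)=\Lo(2,2,2\,|\,2,2,2)$}

The facets of $\Lo(2,2,2\,|\,2,2,2)$ are known \cite{Sliwa}, \cite{CG}. Up to
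relabelling of parties, measurements and outcomes, they are given by the
nonnegativity of probabilities, by the CHSH inequality, and by the inequality
$I_{3322}$. The latter states that $\tr\rho W\le4$ for
\begin{align*}
W={}&(A_0+A_1)\otimes I+I\otimes(B_0+B_1)-(A_0+A_1)\otimes(B_0+B_1)\\
&+(A_0-A_1)\otimes B_2+A_2\otimes(B_0-B_1).
\end{align*}

\begin{lemma}\label{3322}
For every PPT state $\rho$ and all hermitian involutions $A_x,B_y$ we have
$\tr\rho W\le4$.
\end{lemma}

\begin{proof}
Bring both pairs $A_0,A_1$ and $B_0,B_1$ to the form (\ref{jordan}), with blocks
indexed by $k$ and $l$, respectively. For $\alpha,\beta\in\{0,1\}$ let
$P_{k\alpha}$ and $Q_{l\beta}$ be the projections onto the basis vectors of these
blocks. Define $\psi_{kl}\in\mathbb R^2\otimes\mathbb R^2$ by
\[
\psi_{kl}(\alpha,\beta)=\sqrt{\tr\rho\,(P_{k\alpha}\otimes Q_{l\beta})}.
\]
Then $\sum_{k,l}\|\psi_{kl}\|^2=1$.

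Let $X_k$ act as $X$ on the $k$-th block and as zero elsewhere. Corollary
\ref{block}, the bound $\|B_2\|\le1$ and the Cauchy--Schwarz inequality yield
\begin{align*}
\tr\rho\,(X_k\otimes B_2)
&\le2\sum_j|\xi_{kj}(0)\xi_{kj}(1)|\tr\omega_{kj}\\
&=2\sum_{l,\beta}\sum_j|\xi_{kj}(0)\xi_{kj}(1)|\tr(\omega_{kj}Q_{l\beta})\\
&\le2\sum_{l,\beta}\psi_{kl}(0,\beta)\psi_{kl}(1,\beta)
=\sum_l\psi_{kl}^T(X\otimes I)\psi_{kl}.
\end{align*}
As $A_0-A_1=\sum_k2d_kX_k$ with $d_k\ge0$, this bounds the fourth term of $W$.
The fifth term is bounded in the same way with the parties exchanged. The first
three terms are diagonal matrices, so their expectations are determined by the
$\psi_{kl}$. Altogether
\[
\tr\rho W\le\sum_{k,l}\psi_{kl}^TW'_{kl}\psi_{kl},
\]
where $W'_{kl}$ are the blocks of the matrix $W'$ obtained from $W$ by setting
$A_2=I$ and $B_2=I$. Expanding the products one verifies
\begin{align*}
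4I-W'={}&(I+A_1)\otimes(I+B_1)+(I-A_0)\otimes(I-B_1)\\
&+(I-A_1)\otimes(I-B_0)+(I-A_0)\otimes(I-B_0).
\end{align*}
Thus $W'\preceq4I$, and the lemma follows.
\end{proof}

The set $\Pp(S)$ is invariant under relabelling, and the CHSH inequalities are
covered by Theorem \ref{twobinary}. This proves the following result.

\begin{theorem}\label{threebinary}
$\Pp(2,2,2\,|\,2,2,2)=\Lo(2,2,2\,|\,2,2,2)$. \qed
\end{theorem}

\section{Counterexample against $\Pp(3,3\,|\,3,3)=\Lo(3,3\,|\,3,3)$}

We now construct the data of Lemma \ref{normalize} on
$\mathbb C^5\otimes\mathbb C^6$. All matrices will be real. Let $e_1,\dots,e_5$
and $f_1,\dots,f_6$ be the standard bases of the two factors, and put
\[
M=480,\qquad N=500000 .
\]

\medskip

We begin with the measurements $B^0_b=F_b$ and $B^1_b=G_b$ of the second party.
Identify symmetric $6\times6$ matrices with quadratic forms in $z_1,\dots,z_6$,
and set
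\begin{align*}
F_0&=(M-1)(z_2^2+3z_5^2),\\
F_1&=\tfrac3M(z_1+Mz_6)^2,\\
F_2&=3(z_3+z_5)^2+(2z_1+z_3+z_2)^2+\tfrac1M(z_1+2z_3+Mz_4)^2,\\[1mm]
G_0&=3(z_1+z_6)^2+(z_1+2z_3+z_4)^2+\tfrac1M(2z_1+z_3+Mz_2)^2,\\
G_1&=\tfrac3M(z_3+Mz_5)^2,\\
G_2&=(M-1)(z_4^2+3z_6^2).
\end{align*}
For the first party let $e=e_1+\dots+e_5$ and $w=e+e_5$. For $j=1,\dots,4$ put
$u_j=Ne_j-w$ and $v_j=Ne_j+w$, and define
\begin{align*}
A^0_0&=4N\,ee^T,& A^0_1&=u_1u_1^T+u_4u_4^T,& A^0_2&=u_2u_2^T+u_3u_3^T,\\
A^1_0&=v_1v_1^T+v_2v_2^T,& A^1_1&=4N\,e_5e_5^T,& A^1_2&=v_3v_3^T+v_4v_4^T.
\end{align*}

\begin{lemma}\label{sums}
We have $\sum_bF_b=\sum_bG_b=:T_B\succ0$ and
$\sum_aA^0_a=\sum_aA^1_a=:T_A\succ0$.
\end{lemma}

\begin{proof}
Apply the identity
\[
(\xi+t)^2+(M-1)t^2=(1-\tfrac1M)\xi^2+\tfrac1M(\xi+Mt)^2
\]
to $(\xi,t)=(z_3,z_5)$ and to $(\xi,t)=(2z_1+z_3,z_2)$. This gives
\begin{align*}
\textstyle\sum_bF_b={}&4(1-\tfrac1M)(z_1^2+z_1z_3+z_3^2)
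+\tfrac3M(z_3+Mz_5)^2+\tfrac3M(z_1+Mz_6)^2\\
&+\tfrac1M(2z_1+z_3+Mz_2)^2+\tfrac1M(z_1+2z_3+Mz_4)^2 .
\end{align*}
This form is positive definite. It is invariant under the permutation
$(1\,3)(2\,4)(5\,6)$ of the variables, which takes $F_b$ to $G_{2-b}$. The first
assertion follows.

Next, $e_1+\dots+e_4=e-e_5$, and therefore
\[
\sum_{j=1}^4(v_jv_j^T-u_ju_j^T)=2N\big((e-e_5)w^T+w(e-e_5)^T\big)
=4N(ee^T-e_5e_5^T).
\]
Hence the two sums of the first party agree. They are positive definite because
$v_1,\dots,v_4,e_5$ are linearly independent.
\end{proof}

We turn to the state. Put
\[
n_1=f_1-2f_2,\qquad n_2=4f_2-f_3,\qquad n_3=f_3-2f_4,\qquad n_4=f_1-f_4-f_6,
\]
and define symmetric $6\times6$ matrices
\begin{align*}
R_j&=40\,n_jn_j^T\qquad(j=1,3,4),\\
R_2&=f_5f_5^T+f_5n_2^T+n_2f_5^T,\\
R_5&=\tfrac13f_6f_6^T-2(f_5f_6^T+f_6f_5^T).
\end{align*}
Let further
\begin{align*}
g_1&=e_1-e_4,& g_2&=e_2-e_1,& g_3&=e_3-e_2,\\
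g_4&=e_4-e_3,& g_5&=e_2-e_5,& g_6&=e_4-e_5,
\end{align*}
and set
\begin{equation}\label{state}
\rho=\sum_{j=1}^5e_je_j^T\otimes R_j+40\sum_{s=1}^6g_sg_s^T\otimes f_sf_s^T .
\end{equation}
Note that $R_2$ and $R_5$ are indefinite.

\begin{lemma}\label{ppt}
The matrix (\ref{state}) satisfies $\rho^\Gamma=\rho\succeq0$.
\end{lemma}

\begin{proof}
All tensor factors in (\ref{state}) are symmetric, so $\rho^\Gamma=\rho$. Let
$\psi\in\mathbb R^5\otimes\mathbb R^6$ have coordinates $\psi_{js}$. Put
$\nu_j=(e_j\otimes n_j)^T\psi$ and $\delta_s=(g_s\otimes f_s)^T\psi$, that is,
\begin{align*}
\nu_1&=\psi_{11}-2\psi_{12},&\nu_3&=\psi_{33}-2\psi_{34},&
\nu_4&=\psi_{41}-\psi_{44}-\psi_{46},\\
\delta_1&=\psi_{11}-\psi_{41},&\delta_2&=\psi_{22}-\psi_{12},&
\delta_3&=\psi_{33}-\psi_{23},\\
\delta_4&=\psi_{44}-\psi_{34},&\delta_5&=\psi_{25}-\psi_{55},&
\delta_6&=\psi_{46}-\psi_{56}.
\end{align*}
With $\zeta=4\psi_{22}-\psi_{23}-2\psi_{56}$ we obtain
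\begin{align*}
\psi^T\rho\,\psi
&=40\Big(\nu_1^2+\nu_3^2+\nu_4^2+\sum_s\delta_s^2\Big)
+\psi_{25}^2+2\psi_{25}\zeta+\tfrac13\psi_{56}^2+4\psi_{56}\delta_5\\
&\ge40\Big(\nu_1^2+\nu_3^2+\nu_4^2+\sum_s\delta_s^2\Big)-\zeta^2-12\delta_5^2 .
\end{align*}
On the other hand,
\[
\zeta=-2\nu_1-\nu_3+2\nu_4+2\delta_1+4\delta_2+\delta_3+2\delta_4+2\delta_6 .
\]
Here $\delta_5$ does not occur, and the squares of the coefficients add up to
$38$. The Cauchy--Schwarz inequality now gives $\psi^T\rho\,\psi\ge0$.
\end{proof}

By Lemmas \ref{normalize}, \ref{sums} and \ref{ppt} these data define a behaviour
$p\in\Pp(3,3\,|\,3,3)$.

\begin{lemma}\label{violation}
The behaviour $p$ violates (\ref{cglmp}).
\end{lemma}

\begin{proof}
For $a=0,1,2$ put
\[
U_a=\sum_{b>a}F_b+\sum_{b<a}G_b,\qquad
L_a=T_B-\sum_{b<a}F_b-\sum_{b\ge a}G_b .
\]
Explicitly,
\begin{align*}
U_0&=F_1+F_2,& U_1&=F_2+G_0,& U_2&=G_0+G_1,\\
L_0&=0,& L_1&=G_0-F_0,& L_2&=F_2-G_2 .
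\end{align*}
The left-hand side of (\ref{cglmp}) equals $1+\Delta/\tr\rho(T_A\otimes T_B)$,
where
\[
\Delta=\sum_a\tr\rho\,(A^1_a\otimes U_a)-\sum_a\tr\rho\,(A^0_a\otimes L_a).
\]
We have to show that $\Delta<0$.

For $\alpha,\beta\in\mathbb R^5$ define the symmetric matrix
\[
\rho[\alpha,\beta]=\sum_{j=1}^5\alpha_j\beta_jR_j
+40\sum_{s=1}^6(g_s^T\alpha)(g_s^T\beta)f_sf_s^T,
\]
so that $\tr\rho(\alpha\alpha^T\otimes U)=\langle U,\rho[\alpha,\alpha]\rangle$.
For $j=1,\dots,4$ let $U^{(j)}$ and $L^{(j)}$ be the matrices which are paired in
$\Delta$ with $v_jv_j^T$ and $u_ju_j^T$, respectively. They are listed below,
together with an index set $C_j$.
\[
\begin{array}{c||c|c|c|c}
j&U^{(j)}&L^{(j)}&U^{(j)}-L^{(j)}&C_j\\ \hline\hline
1&U_0&L_1&G_1+G_2&\{1,2\}\\
2&U_0&L_2&F_1+G_2&\{2,3,5\}\\
3&U_2&L_2&F_0+F_1&\{3,4\}\\
4&U_2&L_1&F_0+G_1&\{1,4,6\}
\end{array}
\]
The form $U^{(j)}-L^{(j)}$ contains no variable $z_s$ with $s\in C_j$. For every
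$\beta$, the matrix $\rho[e_j,\beta]$ is supported on $C_j\times C_j$. Hence
$\langle U^{(j)}-L^{(j)},\rho[e_j,\beta]\rangle=0$, and expanding $v_j$ and $u_j$
gives
\begin{multline*}
\langle U^{(j)},\rho[v_j,v_j]\rangle-\langle L^{(j)},\rho[u_j,u_j]\rangle\\
=4N\langle U^{(j)},\rho[e_j,w]\rangle+\langle U^{(j)}-L^{(j)},\rho[w,w]\rangle .
\end{multline*}
It follows that
\begin{equation}\label{delta}
\Delta=4N\gamma+2\langle Y,\rho[w,w]\rangle,
\end{equation}
where $Y=F_0+F_1+G_1+G_2$ and
\[
\gamma=\sum_{j=1}^4\langle U^{(j)},\rho[e_j,w]\rangle
+\langle U_1,\rho[e_5,e_5]\rangle .
\]

We have $g_s^Tw=0$ for $s\le4$ and $g_5^Tw=g_6^Tw=-1$. Therefore
\begin{gather*}
\rho[e_1,w]=R_1,\qquad\rho[e_2,w]=R_2-40f_5f_5^T,\\
\rho[e_3,w]=R_3,\qquad\rho[e_4,w]=R_4-40f_6f_6^T,\\
\rho[e_5,e_5]=R_5+40(f_5f_5^T+f_6f_6^T).
\end{gather*}
The entries $(U_0)_{55}$, $(U_1)_{55}$, $(U_1)_{66}$ and $(U_2)_{66}$ all equal 3.
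Hence the added multiples of $f_5f_5^T$ and $f_6f_6^T$ cancel in $\gamma$, and
\begin{equation}\label{gamma}
\gamma=\langle U_0,R_1+R_2\rangle+\langle U_2,R_3+R_4\rangle
+\langle U_1,R_5\rangle .
\end{equation}
Evaluating the forms we find $U_0(n_1)=U_2(n_3)=U_2(n_4)=4/M$. From
$(U_0)_{25}=0$ and $(U_0)_{35}=3$ we get $\langle U_0,R_2\rangle=3-6=-3$. From
$(U_1)_{56}=0$ we get $\langle U_1,R_5\rangle=1$. Thus
\[
\gamma=\frac{480}{M}-2=-1 .
\]

The last term in (\ref{delta}) does not depend on $N$, so $\Delta<0$ for all large
$N$. To check our particular value, note that
\[
\rho[w,w]=(R_1+R_3+R_4)+R_2+4R_5+40(f_5f_5^T+f_6f_6^T).
\]
The scalar products of $Y$ with these four summands are
\[
600M-720+\tfrac{360}{M},\qquad 6M-9,\qquad 8M-4,\qquad 480M-240 .
\]
Their sum is less than $1094M$. Hence $\Delta<-4N+2188M<0$.
\end{proof}

\begin{theorem}\label{main}
There is a PPT state on $\mathbb C^5\otimes\mathbb C^6$ which violates the CGLMP
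inequality with three outcomes. In particular,
$\Pp(3,3\,|\,3,3)\ne\Lo(3,3\,|\,3,3)$. \qed
\end{theorem}

Outcomes of probability zero do not affect (\ref{cglmp}). This extends the
theorem to more outcomes.

\begin{corollary}
The CGLMP inequality with $k$ outcomes is violated by a PPT state if and only if
$k\ge3$. \qed
\end{corollary}

\begin{remark}
Each measurement above is made up of five rank one matrices on $\mathbb R^5$ or
of six rank one matrices on $\mathbb R^6$. After the normalization of Lemma
\ref{normalize} all four measurements are therefore projective. We chose the
constants for ease of verification, and the violation is only of order
$10^{-11}$. This is below the accuracy at which programs such as those of
\cite{Moroder} are usually solved.
\end{remark}

\begin{remark}
The restrictions of $U^{(j)}$ to $C_j$ and of $U_1$ to $C_5=\{5,6\}$ are PSD and
agree on overlaps, so they define a partial symmetric matrix. The matrix
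$\sum_jR_j=\rho[e,e]$ is PSD and vanishes at the unspecified entries. Its pairing
(\ref{gamma}) with the partial matrix is negative. It is thus a certificate, in
the sense of \cite{AHMR}, that no PSD completion exists. The second sum in
(\ref{state}) is separable noise supported on the overlaps of the sets $C_j$. The
device of restoring positivity by noise which preserves supports and block row
sums is used by Correia and Faisal \cite{CF} in their work on compositions of PPT
maps.
\end{remark}

\section{Conclusions}

Theorem \ref{onebinary}, Theorem \ref{main} and Proposition \ref{monotone} answer
the question for two measurements per party.

\begin{theorem}\label{class2}
In the scenario $(k_0,k_1\,|\,l_0,l_1)$ some PPT state violates a Bell inequality
if and only if $\min(k_0,k_1,l_0,l_1)\ge3$. \qed
\end{theorem}

In our notation, V\'ertesi and Brunner \cite{VB} proved that
$\Pp(2,2,2\,|\,3,2)\ne\Lo(2,2,2\,|\,3,2)$. With this we can go further.

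\begin{theorem}
Let $S$ be a scenario in which some measurement has at least three outcomes. Then
$\Pp(S)=\Lo(S)$ if and only if one of the following holds.
\begin{enumerate}
\item[i)] One party has exactly two measurements, and both are binary.
\item[ii)] Both parties have exactly two measurements, and one of the four is
binary.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorems \ref{twobinary} and \ref{onebinary}.
Suppose that neither holds. If both parties have two measurements, apply Theorem
\ref{class2}. If exactly one party has two measurements, then one of these is
non-binary, because i) fails. In this case, and also if both parties have at least
three measurements, some party has a non-binary measurement while the other has at
least three measurements. Then \cite{VB} and Proposition \ref{monotone} give
$\Pp(S)\ne\Lo(S)$.
\end{proof}

The table collects these results and Theorem \ref{threebinary}. Rows and columns
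describe the two parties, and a star stands for any number $\ge3$. The label $2^m$
denotes $m\ge4$ binary measurements, and ``other'' denotes three or more
measurements which are not all binary.

\begin{center}
\begin{tabular}{c||c|c|c|c|c|c}
 & $(2,2)$ & $(2,*)$ & $(*,*)$ & $(2,2,2)$ & $2^m$ & other\\ \hline\hline
$(2,2)$   & L & L & L & L & L & L\\ \hline
$(2,*)$   & L & L & L & V & V & V\\ \hline
$(*,*)$   & L & L & V & V & V & V\\ \hline
$(2,2,2)$ & L & V & V & L & ? & V\\ \hline
$2^m$     & L & V & V & ? & ? & V\\ \hline
other     & L & V & V & V & V & V
\end{tabular}
\end{center}

An ``L'' means that all PPT states are local, and a ``V'' that some PPT state
violates a Bell inequality. The entries ``?'' are not decided here. They are the
scenarios with only binary measurements, at least three on one side and at least
four on the other.

\end{document}
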